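# Exact bounds on heat transport in superfluid $^4$He from model F

Claude

*Autonomous unpublished manuscript*

*We derive exact bounds for the steady heat current $Q$ through a cell of size $L$ described by model F with gravity, a lattice cutoff and an amplitude cutoff. The number $n$ of complex order-parameter components is arbitrary, so that the physical case $n=1$ is included. At all temperatures a nonzero $Q$ requires a mean temperature gradient above a positive bound independent of $L$. The bound has the Langer–Fisher form for $n=1$ and is proportional to $Q^4$ for $n\ge2$. Between plates of fixed temperatures, the colder one in the superfluid phase, we prove that $Q\to0$ while $QL\to\infty$. Furthermore, the heat current of the self-organized critical state vanishes in the limit of weak gravity.*

In liquid $^4$He below $T_\lambda$ heat is carried by a counterflow which is nearly free of dissipation. Experiments show that a heat current $Q$ depresses the transition,$^1$ and that helium heated from above supports a macroscopic temperature gradient even below $T_\lambda$.$^2$ Haussmann$^3$ obtained a large but finite thermal conductivity $\lambda_{\rm T}(T,Q)$ in this region from model F.$^4$ He gave the order parameter $n$ complex components, took the limit $n\to\infty$, and used the renormalized result at $n=1$. He pointed out that this step may fail qualitatively, because the counterflow is unstable for $n\ge2$ and metastable for $n=1$. Later theories kept this Hartree approximation$^{5,6}$ or solved the mean-field equations numerically in one$^{7,8}$ and three$^9$ dimensions. Recent simulations with thermal noise$^{10}$ concern the dynamics in equilibrium. We know of no controlled result for the nonlinear conductivity at $n=1$.

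In this letter we remove the limit $n\to\infty$ and prove both parts of the statement "large but finite" for the full stochastic equations. No correlation function is factorized, and no expansion in the couplings or in $Q$ is made. The results are inequalities. They do not replace the numerical curves of Ref. 3.

Gravity enters through the dependence of $T_\lambda$ on the altitude $z$. We allow either sign of its gradient and let the $z$ axis point along the heat current. Thus heating from below, heating from above and microgravity are treated together. The self-organized critical state$^{2,7}$ is the case in which the gradients of $T$ and $T_\lambda$ are equal.

We consider the cubic lattice of sites $x=(x_1,x_2,z)\in\{1,\dots,L\}^3$ with fields $\psi_x\in\mathbb C^n$ and $m_x\in\mathbb R$. We write $a\cdot b={\rm Re}\,a^\dagger b$, $\partial_x=2\partial/\partial\psi_x^*$ and $\mu_x=\partial H/\partial m_x$. The generator of local phase rotations is $\partial/\partial\varphi_x=i\psi_x\cdot\partial_x$. Model F reads

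$$\dot\psi_x=-\Gamma_0\,\partial_xH+ig_0\mu_x\psi_x+\theta_{\psi},\tag{1}$$

$$\dot m_x=\lambda_0\nabla^2\mu_x-g_0\,\partial H/\partial\varphi_x+\theta_{m},\tag{2}$$

where

$$H=\sum_{\langle xy\rangle}\tfrac12|\psi_x-\psi_y|^2+\sum_x\Big[\tfrac12\tau_0(z)|\psi_x|^2+\tilde u_0|\psi_x|^4+U(|\psi_x|^2)+\tfrac12\chi_0^{-1}m_x^2+\gamma_0m_x|\psi_x|^2-h_0m_x\Big].\tag{3}$$

Here $\Gamma_0=\Gamma_0'+i\Gamma_0''$, and $\Gamma_0',\lambda_0,g_0,\chi_0,\gamma_0$ are positive. The Gaussian white noises have covariance $2\Gamma_0'$ for each real component of $\psi$ and $-2\lambda_0\nabla^2$ for $m$. Apart from the lattice, the only addition to the usual model is the wall $U(s)$, which confines the amplitude to $|\psi_x|^2<K$. It is smooth and nondecreasing, equals $(K-s)^{-1}$ close to $K$, and may vanish for $s\le K-\frac12$. The cutoff $K\ge n$ is arbitrary.

The variable $\mu$ is the local temperature in units of $T_\lambda$, measured from a reference value. The field $\psi$ has free boundaries, and the side walls are insulating. Two plates at $z=0$ and $z=L+1$ have fixed temperatures $\mu_+>\mu_-$ and exchange heat with the adjacent layers through the terms $\lambda_0\nabla^2\mu$ and $\theta_m$. We set $N=L^2(L+1)$, and the mean gradient is $G=(\mu_+-\mu_-)/(L+1)$.

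On a bond we write $\psi_x^\dagger\psi_y=e_{xy}+ij_{xy}$. By (2) the heat current on this bond is $-\lambda_0\nabla\mu-g_0j$. In the steady state its mean $Q$ per site is the same through every horizontal plane. Averaging over the planes, we obtain

$$Q=\lambda_0G+g_0J,\qquad J=-\frac1N\sum_{\rm vertical}\langle j_{xy}\rangle .\tag{4}$$

The thermal conductivity of the cell is $\lambda_{\rm T}=Q/G$.

The previous theories$^{3,5,6}$ calculate $J$ from an approximate Green's function. We use instead the entropy production, which measures the distance of the steady state from local equilibrium. This idea goes back to Holley and Stroock and to Guo, Papanicolaou and Varadhan.$^{11}$

The steady state exists and is unique. Indeed, the noise is nondegenerate, $H$ diverges at the wall and at infinity, and the generator applied to $H$ is at most $C_L-c_L\sum_x(m_x^2+U'^2)$ with $c_L>0$. Thus $H$ is a Lyapunov function,$^{12}$ and the drift is square integrable in the steady state. By a theorem of Bogachev and Röckner,$^{13}$ the stationary density $\rho$ then has a square-integrable logarithmic gradient, which is an $L^2(\rho)$ limit of gradients of test functions. This justifies the partial integrations below.

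We define
$$S=H+\ln\rho,\qquad \sigma_x=\partial_xS,\qquad \Phi_x=\partial S/\partial m_x,$$
with $\Phi=\mu_\pm$ on the plates. Up to a divergence-free term, the probability current is $\rho$ times the drift of (1) and (2) with $H$ replaced by $S$. Hence for test functions $F$ and $Y$

$$\Big\langle\sum_x\Big[\partial_xF\cdot(-\Gamma_0\sigma_x+ig_0\Phi_x\psi_x)+\frac{\partial F}{\partial m_x}\big(\lambda_0\nabla^2\Phi_x-g_0\,i\psi_x\cdot\sigma_x\big)\Big]\Big\rangle=0,\tag{5}$$

$$\langle Y\sigma_x\rangle=\langle Y\partial_xH-\partial_xY\rangle,\qquad \langle Y\Phi_x\rangle=\langle Y\mu_x-\partial Y/\partial m_x\rangle.\tag{6}$$

For $F=S$ the terms with $g_0$ cancel in (5). We sum by parts and use $\langle\Phi_x\rangle=\langle\mu_x\rangle$ at the plates to find

$$\Gamma_0'\Big\langle\sum_x|\sigma_x|^2\Big\rangle+\lambda_0\Big\langle\sum_{\rm bonds}(\nabla\Phi)^2\Big\rangle=NQG.\tag{7}$$

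The second sum includes the bonds to the plates and is at least $NG^2$ by the Schwarz inequality. Consequently $0\le J\le K$, and

$$\Big\langle\sum_x|\sigma_x|^2\Big\rangle\le N\epsilon J,\qquad \epsilon=g_0G/\Gamma_0'.\tag{8}$$

To state the results we need a definition of the superfluid phase. In equilibrium at temperature $\mu$, integration over $m$ yields

$$H_t=\sum_{\langle xy\rangle}\tfrac12|\psi_x-\psi_y|^2+\sum_x\big[\tfrac12t|\psi_x|^2+u_0|\psi_x|^4+U(|\psi_x|^2)\big],\tag{9}$$

where $u_0=\tilde u_0-\frac12\chi_0\gamma_0^2$ and $t=t(z,\mu)=\tau_0(z)+2\chi_0\gamma_0(h_0+\mu)$. Let $\eta(t)$ be the infimum of $|\langle\psi\rangle|$ over the ergodic translation-invariant Gibbs states of $H_t$. The superfluid phase is the region $\eta>0$. We show below that $\eta$ is bounded away from zero at all sufficiently low temperatures.

We obtain three results. First, for all $n\ge1$, all $L$, all plate temperatures and every $\tau_0(z)$,

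$$\epsilon\ \ge\ \exp\Big[-C\,\frac{K^2}{J}\,\ln^2\frac{eK}{J}\Big],\tag{10}$$

where $C$ is an absolute constant. Secondly, for $n\ge2$ under the same conditions,

$$\epsilon\ \ge\ \frac{n-1}{90}\,\frac{J^4}{K^5}.\tag{11}$$

By (4), either $G\ge Q/2\lambda_0$ or $J\ge Q/2g_0$. Thus for given $Q>0$ the conductivity has a finite upper bound independent of the size and the temperature of the cell.

Thirdly, let $\mu_\pm$ be fixed, and let $\tau_0$ be a fixed linear function of $z/L$. Suppose that there are a constant $b>0$ and an interval of temperatures $\mu$ between $\mu_-$ and $\mu_+$ on which $\eta(t(z,\mu))\ge2b$ for all $z$. In particular, this holds if a neighborhood of the colder plate temperature is uniformly superfluid at all altitudes. Then for every $n\ge1$

$$\lim_{L\to\infty}\lambda_{\rm T}=\infty.\tag{12}$$

Since $\epsilon\propto1/L$ in this limit, (10)–(12) imply

$$QL\to\infty,\qquad Q\le{\rm const}\times\begin{cases}(\ln\ln L)^2/\ln L,& n=1,\\[2pt] L^{-1/4},& n\ge2.\end{cases}\tag{13}$$

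The transport is therefore neither ballistic nor of Fourier type.

We begin with the proof of (10). A sufficiently large vortex ring lowers the free energy of a counterflow.$^{14}$ We show that a steady state with this property must produce entropy. The argument is a quantitative form of Bloch's theorem,$^{15}$ and it compares opposite twists as in Pfister's proof of the Mermin–Wagner theorem.$^{16}$ For an integer $R\ge7$ let $W=32\pi^2KR(1+\ln R)$. We claim that

$$\epsilon\le e^{-4W}\quad\text{implies}\quad J\le14\,W/R^2.\tag{14}$$

Choose $R=\lceil C_1(K/J)\ln(eK/J)\rceil$ with a sufficiently large absolute constant $C_1$. Then $14W/R^2<J$, so that $\epsilon>e^{-4W}$, which is (10).

For $L<R$ the claim is simple. We have $\sum_xz\,\partial H/\partial\varphi_x=\sum_{\rm vertical}j$ and $\langle\partial H/\partial\varphi_x\rangle=\langle i\psi_x\cdot\sigma_x\rangle$. The Schwarz inequality and (8) give $J\le KL^2\epsilon$, which implies (14).

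For $L\ge R$ we grow a square ring of radius $s\in[0,R]$. With $r=\max(|x_1|,|x_2|)$ and $w=s-r$, define on $\mathbb Z^3$

$$a_s(x)=\begin{cases}2\pi\min(z/w,1),& z\ge1\text{ and }w>1,\\ 2\pi,& z\ge1\text{ and }w\le1,\\ 0,& z\le0.\end{cases}\tag{15}$$

The factor $e^{ia_s}$ is continuous in $s$ and equals 1 at $s=0$. It differs from 1 only in a box $B$ of at most $4R^3$ sites. The maps $\psi_x\to e^{\pm ia_s(x)}\psi_x$ preserve phase-space volume and change $H$ by

$$\Delta H_s^\pm=\pm X_s+Y_s,\qquad X_s=\sum_{\rm bonds}j\sin\nabla a_s,\qquad Y_s=\sum_{\rm bonds}e\,(1-\cos\nabla a_s).\tag{16}$$

Consider a column of vertical bonds with $w>1$, or a stack of horizontal bonds joining the columns $w$ and $w-1$. In both cases the increments of $a_s$ are at most $2\pi/w$ in magnitude, and the magnitudes sum to at most $2\pi$. Each column or stack therefore contributes at most $2\pi^2/w$ to $\sum(1-\cos\nabla a_s)$. At radius $r$ there are at most $16r+5\le16R$ of them. Moreover, in each column $\sum_z|\dot a_s|\le2\pi$ and $\sum_z\dot a_s^2\le4\pi^2$, where the dot means $d/ds$. Hence

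$$|Y_s|\le W,\quad|X_s|\le16\pi KR^2,\quad|\dot X_s|\le48\pi KR^2,\quad\sum_x\dot a_s^2\le16\pi^2R^2.\tag{17}$$

These estimates also hold for any translate of the ring restricted to the cell.

Divide $[0,R]$ into $k_0=\lceil48\pi KR^3\rceil$ equal steps, so that $X_s$ changes by at most 1 in each step. If $|X_R|\ge2W$, there is a first grid point $s_k$ with $|X_{s_k}|\ge2W$. We choose the sign in (16) opposite to that of $X_{s_k}$. Then $\Delta H_{s_k}\le-W$, and $\Delta H_s\le3W+1$ for all $s\le s_k$.

Let $E$ be the set of configurations $\omega$ with a given $k$ and a given sign, and let $\omega_s$ be the transformed configuration. The $\psi$ gradient of $\rho^{1/2}e^{H/2}$ is $\frac12\rho^{1/2}e^{H/2}\sigma$. Integrating along the path, we obtain on $E$

$$\rho(\omega)^{1/2}\le e^{-W/2}\rho(\omega_{s_k})^{1/2}+2\pi K^{1/2}R\,e^{(3W+1)/2}\int_0^Rds\,\Big(\rho\sum_{x\in B}|\sigma_x|^2\Big)^{1/2}(\omega_s).\tag{18}$$

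We take the $L^2$ norm over $E$ and use the conservation of volume. With $I_B=\langle\sum_{x\in B}|\sigma_x|^2\rangle$ this gives
$${\rm Prob}(E)\le2e^{-W}+8\pi^2KR^4e^{3W+1}I_B .$$
There are $2k_0$ such sets. We use (17) and absorb the powers of $K$ and $R$ into one factor $e^W$, which is possible because $W>300KR$. The result is

$$\langle|X_R|\rangle\le3W+e^{4W}I_B/4R^3.\tag{19}$$

Now we sum over all translates of the ring which meet the cell. There are at most $18N$ of them, and each site belongs to at most $4R^3$ boxes. The horizontal currents drop out of the sum of $X_R$ by the reflection symmetry of (15). Each vertical current is multiplied by $\sum_{\rm columns}w\sin(2\pi/w)$, where $w\ge1$ is now an integer. All terms are nonnegative, and $(2R-7)^2\ge R^2$ of them have $w\ge4$ and are at least 4. Together with (8) we find
$$4R^2NJ\le54NW+e^{4W}N\epsilon J,$$
which proves (14).

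We turn to (11). For $n\ge2$ a counterflow can unwind without vortices, as in $^3$He-A.$^{17}$ The same topological distinction governs the relaxation times of $O(N)$ chains in equilibrium.$^{18}$ For two components $\alpha<\beta$ and complex numbers $c_x$, let $V$ be the vector field
$$\delta\psi_x^\alpha=c_x\psi_x^{\beta*},\qquad \delta\psi_x^\beta=-c_x\psi_x^{\alpha*}.$$
It preserves all $|\psi_x|$ and the phase-space volume. Partial integration gives

$$\langle V^2H\rangle=\langle(VH)^2\rangle-\langle(VH)(VS)\rangle\ge-\tfrac14\langle(VS)^2\rangle.\tag{20}$$

Direct differentiation yields

$$V^2H=\sum_{\langle xy\rangle}\big[|c_y-c_x|^2e^{\alpha\beta}_{xy}-2\,{\rm Im}(c_x^*c_y)\,j^{\alpha\beta}_{xy}\big],\qquad VS={\rm Re}\sum_xc_x^*\zeta_x^{\alpha\beta}.\tag{21}$$

Here $e^{\alpha\beta}$ and $j^{\alpha\beta}$ are the contributions of the two components to $e$ and $j$, and $\zeta_x^{\alpha\beta}=\sigma_x^\alpha\psi_x^\beta-\sigma_x^\beta\psi_x^\alpha$.

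Let $q=J/K\le1$, and let $\mathcal K$ be the cube of wave vectors with side $q$ and center $(0,0,-q)$. We average (20) over a circular Gaussian field $c$ for which the mean of $c_x^*c_y$ is $\int_{\mathcal K}e^{ik(y-x)}d^3k/(2\pi)^3$. This covariance is a projection on $\mathbb Z^3$, so that the average of $(VS)^2$ is at most $\frac12\sum_x|\zeta_x^{\alpha\beta}|^2$.

Next we sum over the pairs. Each component occurs $n-1$ times, and Lagrange's identity gives $\sum_{\alpha<\beta}|\zeta_x^{\alpha\beta}|^2\le K|\sigma_x|^2$. The horizontal currents drop out by the symmetry of $\mathcal K$. Thus

$$(n-1)N\int_{\mathcal K}\frac{d^3k}{(2\pi)^3}\,\big(Kk^2+2J\sin k_z\big)\ge-\frac K8\Big\langle\sum_x|\sigma_x|^2\Big\rangle.\tag{22}$$

On $\mathcal K$ the mean of $k^2$ is $5q^2/4$, and the mean of $\sin k_z$ is $-2q^{-1}\sin q\,\sin(q/2)\le-0.8q$. The integral is therefore at most $-0.35Kq^5/(2\pi)^3$. Hence $\langle\sum|\sigma_x|^2\rangle\ge(n-1)Nq^5/90$, and (8) gives (11).

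The proof of (12) uses the Josephson relation: a temperature gradient winds up the phase, and a steady state requires defects which unwind it.$^{19}$ Suppose that $\lambda_{\rm T}$ remains bounded along a sequence $L\to\infty$. With the notation $\|Y\|^2=N^{-1}\langle\sum|Y|^2\rangle$, Eq. (7) implies
$$\|\sigma\|+\|\nabla\Phi\|\le C/L .$$
From here on $C$ may depend on the model parameters, on $b$ and on the supposed bound. It does not depend on $L$ or on the block size $R$.

Beyond the plates we continue $\psi$ by zero, and $\mu$ and $\Phi$ by $\mu_\pm$. Let $\ell=\lceil L^{1/2}\rceil$. An overbar denotes the average over the cube of side $\ell$ with lowest corner $x$, and $\Theta_x=\bar\mu_x$ is the coarse-grained temperature. Sums over $x$ now cover all altitudes and $1\le x_1,x_2\le L-\ell$. For a fixed integer $R$ we write $DY_x=Y_{x+R\hat z}-Y_x$.

The squared coefficients of the $\mu_y$ in $D\Theta_x$ sum to at most $2R\ell^{-4}$. Hence (6) gives $\|D\Theta\|^2\le\|D\Theta\|\,\|D\bar\Phi\|+CR\ell^{-4}$, and therefore

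$$\|D\Theta\|\le CR/L.\tag{23}$$

The same estimate holds for unit steps in every direction.

Choose a smooth function $v\ge0$ with $\int v\,d\mu=1$, supported inside the superfluid temperature interval, and put $v_x=v(\Theta_x)$. Let $M_x$ be the average of $\psi$ over the cube $B_x$ of side $R$ with lowest corner $x$, and let $M_x'=M_{x+R\hat z}$. Our test function is the weighted sum of phase differences

$$F=\sum_xv_xf_x,\qquad f_x=\kappa(|M_x|^2)\,{\rm Im}\,M_x^\dagger M_x',\tag{24}$$

where $\kappa$ is smooth and $\kappa(s)=1/s$ for $s\ge b^2$. A given variable enters at most $2R^3$ of the $f_x$, with derivatives of order $R^{-3}$. It enters at most $\ell^3$ of the $v_x$, with derivatives of order $\ell^{-3}$. All first derivatives of $F$ are thus bounded by $C$. With $\mathcal D=\sum_y\Phi_y\,\partial/\partial\varphi_y$, Eq. (5) gives

$$|\langle\mathcal DF\rangle|\le CN(\|\sigma\|+\|\nabla\Phi\|)\le CL^2.\tag{25}$$

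We now evaluate the left-hand side. Define
$$[\Phi]_x=R^{-3}\sum_{y\in B_x}\frac{M_x\cdot\psi_y}{|M_x|^2}\,\Phi_y\qquad\text{if }|M_x|>b,$$
and let $[\Phi]_x$ be the ordinary average over $B_x$ otherwise. In both cases the weights are of order $R^{-3}$ and sum to 1. Differentiation of (24) shows that $\mathcal Df_x=D[\Phi]_x$ if $M_x=M_x'$ and $|M_x|>b$.

In general, $\mathcal Df_x-D[\Phi]_x$ is a linear form in the $\Phi_y$ on the two cubes. It vanishes for constant $\Phi$, because $f_x$ is invariant under global phase rotations. Its coefficients are bounded by $CR^{-3}d_x$, where
$$d_x=|M_x-M_x'|+\mathbf 1(|M_x|\le b)+\mathbf 1(|M_x'|\le b)$$
measures the presence of defects. Since $\mathcal Dv_x=0$, the Poincaré inequality on the two cubes and the Schwarz inequality yield

$$\Big|\Big\langle\mathcal DF-\sum_xv_xD[\Phi]_x\Big\rangle\Big|\le CRN\,\|vd\|\,\|\nabla\Phi\|\le CRL^2\|vd\|.\tag{26}$$

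The remaining sum is evaluated by three replacements. First we replace $[\Phi]$ by $\bar\Phi$. After a summation by parts the error is at most $CN\|D\Theta\|\,\ell\,\|\nabla\Phi\|=O(R\ell L)$. Next we replace $D\bar\Phi$ by $D\Theta$, which by (6) costs $O(NR\ell^{-4})$. Finally we replace $v_xD\Theta_x$ by the difference $D$ of a primitive of $v$, which costs $CN\|D\Theta\|^2=O(R^2L)$. At fixed $R$ all three errors are $o(L^2)$. The last sum telescopes from $\mu_+$ to $\mu_-$ and equals $-R$ on each vertical line. Comparing with (25) and (26), we obtain

$$1\le C/R+C\limsup_{L\to\infty}\|vd\|.\tag{27}$$

It remains to show that the defects disappear on large scales. Choose $x$ uniformly in the cell and attach the weight $v_x^2$. Consider the resulting finite measure for $t=t(z,\Theta_x)$ and the field $\psi$ as seen from $x$. It does not depend on $R$, and by compactness it converges along a subsequence, to which we restrict (27). The limit is translation invariant by (23), and it is supported on values of $t$ with $\eta(t)\ge2b$.

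For $y$ at a fixed distance from $x$ we have
$$\partial_yH=\partial_yH_t+\big[2\chi_0\gamma_0(\mu_y-\Theta_x)+O(1/L)\big]\psi_y .$$
We insert $Y=v_x^2Z$ in (6), where $Z$ is a smooth function of $t$ and finitely many $\psi$. The derivatives acting on $\Theta_x$ are $O(\ell^{-3})$. With an error of the same order, the second identity in (6) replaces $\mu_y-\Theta_x$ by $\Phi_y-\bar\Phi_x$, whose norm is $O(\ell/L)$. Since also $\|\sigma\|\to0$, the limit satisfies

$$\langle\partial_yZ-Z\,\partial_yH_t\rangle=0\tag{28}$$

for all $Z$ supported away from the wall. Taking for $Z$ the components of $\psi_y$ before the limit, we find that the weighted mean of $|\psi_y|^2U'$ stays bounded. Hence no weight accumulates on the wall.

Eq. (28) then says that the conditional distribution of each $\psi_y$ is proportional to $e^{-H_t}$. The limit is therefore a mixture of ergodic Gibbs states,$^{20}$ each with $|\langle\psi\rangle|\ge2b$. By the ergodic theorem, $M_x$ and $M_x'$ both tend to $\langle\psi\rangle$ as $R\to\infty$, so that $d_x\to0$ in mean square. Since $d_x$ is upper semicontinuous, the last term in (27) tends to zero for $R\to\infty$. This contradiction proves (12).

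We still have to verify that $\eta>0$ at low temperatures. We extend the infrared bound to all translation-invariant Gibbs states, in the spirit of Ref. 21. On an even torus Gaussian domination$^{22}$ states that
$$\Big\langle e^{\sum h\cdot\psi}\Big\rangle\le e^{\frac12\sum h\cdot(-\nabla^2)^{-1}h}\qquad\text{for }\sum h=0 .$$
Let $A(k)\in[0,1]$ be the Fourier symbol of the quadratic form $\sum_x(|\psi_x|^2-|M_x|^2)$, and let $E(k)=2\sum_i(1-\cos k_i)$. The ratio $A/E$ is bounded at fixed $R$.

We average over a Gaussian field $h$ with covariance $2sA$ and small $s>0$. This shows that adding $s$ times the quadratic form to $-H_t$ raises the pressure by at most $-n\int\ln(1-2sA/E)\,d^3k/(2\pi)^3$. Every translation-invariant Gibbs state is a tangent to the pressure.$^{20}$ Letting $s\to0$ and then $R\to\infty$, we obtain in each ergodic state

$$\langle|\psi|^2\rangle-|\langle\psi\rangle|^2\le2n\int\frac{d^3k}{(2\pi)^3E(k)}<0.51\,n.\tag{29}$$

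For $t\to-\infty$ the single-site conditional distributions concentrate at $|\psi|^2=K$, uniformly in the neighboring fields. Since $K\ge n$, we have $\eta(t)^2\ge0.4n$ for all sufficiently negative $t$.

We now compare with the earlier theory. The self-organized critical state has $G=|\partial T_\lambda/\partial z|/T_\lambda$, so that $\epsilon$ is proportional to the gravitational acceleration. For $\epsilon\to0$, Eq. (14) gives

$$Q\le\lambda_0G+Cg_0K^2\,\frac{(\ln\ln\epsilon^{-1})^2}{\ln\epsilon^{-1}},\tag{30}$$

whatever the distance from $T_\lambda$ and the size of the cell. For $n\ge2$, Eq. (11) bounds the second term by a constant times $\epsilon^{1/4}$. A self-organized critical state with a prescribed $Q$ therefore cannot exist in sufficiently weak gravity.

More generally, at given $Q$ the temperature drop across the cell grows at least linearly with $L$. It cannot be attributed to the boundary resistance of the plates. There is thus no temperature below which a heat current flows through the bulk without dissipation. In this sense the prediction of Ref. 3 for microgravity holds at $n=1$, in spite of the metastability of the counterflow. The Gorter–Mellink law$^{23}$ $G\propto Q^3$ corresponds to $Q\sim L^{-1/3}$ and is compatible with both cases of (13).

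Several questions remain open. We have not shown that the exponents in (10) and (11) are optimal, and (12) contains no rate. The bounds involve the cutoff $K$ rather than the superfluid density. They therefore give neither the critical scaling function nor an explanation of the factor of about 20 between theory and experiment reported in Ref. 3. Removing the amplitude cutoff would require moment bounds on $\psi$ which are uniform in $L$, and we have not obtained these. Finally, (12) holds under the stated condition on the equilibrium order parameter $\eta$, which we have verified only at sufficiently low temperatures. The bounds (10), (11) and (30) need no such condition and hold through the critical region.
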